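\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\II{\operatorname{II}}
\def\ri{\mathrm i}
\def\ol{\overline}
\def\Jt{\widetilde J}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Austere 4-Folds of Maximal Type A]{Austere 4-Folds of Maximal Type A: \\ An Explicit Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionel and Ivey proved, by means of the Cartan--K\"ahler Theorem, that austere 4-folds of maximal type A in $\R^{4+r}$ depend on $2(r-1)$ functions of two variables. They also showed that these submanifolds are K\"ahler but generically not complex submanifolds. We give an elementary proof of these results by writing all such 4-folds down, locally and without integration, in terms of $r-1$ arbitrary holomorphic functions. We also prove the K\"ahler property for non-maximal type A, under a nondegeneracy hypothesis which cannot be omitted.
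\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions and Background}
Let $M^4\subset\R^{4+r}$ be a connected immersed submanifold with second fundamental form $\II$. We write $|\II_p|$ for the vector space of its shape operators at $p$, and $\delta$ for the dimension of this space. Following Harvey and Lawson \cite{HL}, $M$ is called \emph{austere} if the spectrum of each shape operator, counted with multiplicity, is invariant under change of sign. Bryant \cite{B} showed that $|\II_p|$ must then lie in one of three kinds of maximal space, which Ionel and Ivey \cite{II} named A, B and C. Only the first concerns us here.

Call an orthogonal complex structure $J$ on $T_pM$ \emph{adapted} if it anticommutes with every shape operator. This means that $\II(Ju,v)=\II(u,Jv)$ or, after complexifying, that
\begin{equation}\label{adapted}
\II(T^{1,0},T^{0,1})=0.
\end{equation}
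Then $M$ is of \emph{type A} if there is an adapted $J$ at each point. Such an $M$ is automatically austere, since $J$ interchanges opposite eigenspaces. When $J$ is used to identify $T_pM$ with $\C^2$, the shape operators take the form $w\mapsto\ol{Sw}$ with $S$ a complex symmetric matrix. So $\delta\le6$, and $M$ is of \emph{maximal type A} if $\delta=6$ everywhere. The main theorem on these submanifolds is the following; see Theorem 9 of \cite{II} for $r=6$, and the discussion after it for $r>6$.

\begin{theorem}[Ionel--Ivey]\label{main}
Let $r\ge6$. Then:
\begin{enumerate}
\item[(i)] every austere 4-fold of maximal type A in $\R^{4+r}$ is K\"ahler with respect to its adapted complex structure;
\item[(ii)] there are such 4-folds, and their local generality is $2(r-1)$ functions of two variables (in particular, ten functions in $\R^{10}$);
\item[(iii)] a generic one is not a complex submanifold.
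\end{enumerate}
\end{theorem}

The adapted complex structure is determined only up to sign, so in (i) it is understood to be defined locally, or on a double cover. In (iii), all constant orthogonal complex structures on the ambient space are allowed.

\subsection*{The Approach}
The proof in \cite{II} sets up a Pfaffian system on a frame bundle (of dimension 76 when $r=6$), enlarges it, restricts it to the locus where its integrability conditions hold, verifies Cartan's test, and applies the Cartan--K\"ahler Theorem. We replace these steps by the solution of five linear equations in five unknowns. In $\R^{10}=\C^5$, the submanifolds turn out to be the images of maps
\[
X+\ol Y,\qquad X,Y\ \text{holomorphic},\qquad dX\cdot dY=0.
\]
The last equation says that $Y$ is an infinitesimal bending of the complex surface $X$ in $\C^5$. In this dimension, the bendings of a generic surface can be found by algebra alone.

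The ingredients have the following sources. The representation of minimal K\"ahler submanifolds as real parts of holomorphic maps goes back to Dajczer and Gromoll \cite{DG} and Dajczer and Rodr\'{\i}guez \cite{DR}. The construction closest to ours is that of Arezzo, Pirola and Solci \cite[\S2]{APS}, who obtain a family of examples in $\R^6$ by fixing, in our notation, $X=(z_1,z_2,z_1z_2)$ and solving for $Y$. The algebraic solution of the linearized isometric embedding equation is due to Nash \cite{N}, and was applied to flat spaces of split signature by Greene \cite{G}. What we add is the observation that maximality supplies the hypothesis needed for Nash's device, so that it produces \emph{every} 4-fold of maximal type A. We prove everything that we use from these papers.

\subsection*{Outline and Summary of Results}
In \S\ref{frames} we read off part (i) of Theorem \ref{main} from one component of the Codazzi equation, and pass to holomorphic maps. In \S\ref{maximal} we solve the resulting equations. This gives a bijection between germs of 4-folds in general position and their holomorphic data (Theorem \ref{param}), and completes the proof of Theorem \ref{main}.

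Section \ref{nonmax} is not needed for that proof. It treats the companion assertion \cite[Corollary 7]{II} that type A submanifolds with $\delta\ge2$ are K\"ahler. We prove this when $\delta\ge3$, and when $\delta=2$ and the Gauss map is nondegenerate. An example shows that it can fail in the remaining case.

\section{Moving Frames}\label{frames}
Throughout, the dot product is extended to be complex bilinear, $\nabla$ is the Levi-Civita connection of $M$, and the indices $i,j$ take the values $1,2$.

\subsection{The Codazzi Equation}
Suppose $J$ is a smooth field of adapted complex structures. Take a local frame $E_1,E_2$ of $T^{1,0}$ with $E_i\cdot\ol E_j=\delta_{ij}$, and put
\[
h_{ij}=\II(E_i,E_j),\qquad \psi=\nabla E_1\cdot E_2,\qquad a_i=\psi(E_i),\qquad b_i=\ol\psi(E_i).
\]
By \eqref{adapted}, $\delta$ is the complex dimension of the span of the six vectors $h_{ij},\ol h_{ij}$. Since $E_i\cdot E_j=0$, the $(0,1)$-parts of $\nabla E_1$ and $\nabla E_2$ are $\psi\ol E_2$ and $-\psi\ol E_1$. Hence
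\begin{equation}\label{nablaJ}
(\nabla J)E_1=2\ri\psi\ol E_2,\qquad (\nabla J)E_2=-2\ri\psi\ol E_1,
\end{equation}
and $\nabla J$ vanishes exactly where all the $a_i$ and $b_i$ do.

Differentiating \eqref{adapted} gives
\[
(\nabla\II)(E_i,\ol E_j)=-\II(\nabla E_i,\ol E_j)-\II(E_i,\nabla\ol E_j).
\]
So the Codazzi equation $(\nabla_{E_1}\II)(E_2,\ol E_j)=(\nabla_{E_2}\II)(E_1,\ol E_j)$ reads, for $j=1$ and $j=2$,
\begin{equation}\label{codazzi}
\begin{aligned}
a_1\ol h_{11}-b_1h_{22}&=-a_2\ol h_{12}-b_2h_{12},\\
a_1\ol h_{12}+b_1h_{12}&=-a_2\ol h_{22}+b_2h_{11}.
\end{aligned}
\end{equation}
(These relations take the place of the 4-form computation in \cite[Proposition 5]{II}.)

\begin{prop}\label{kahler}
If $M$ is of maximal type A, then its adapted complex structure is unique up to sign. Locally it can be chosen smoothly, and it is then parallel.
\end{prop}

\begin{proof}
The products of pairs of operators $w\mapsto\ol{Sw}$ span all complex-linear endomorphisms of $\C^2$. An endomorphism anticommuting with $|\II_p|$ commutes with these products, so it equals $sI+tJ$, and then $s=0$. The lines $\R J$ therefore form the kernel of a smooth bundle map of constant rank, which gives uniqueness and smoothness. Since the six vectors $h_{ij},\ol h_{ij}$ are independent, the first equation in \eqref{codazzi} gives $a_i=b_i=0$.
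\end{proof}

\subsection{Null Surfaces}
Subscripts on maps will denote derivatives with respect to holomorphic coordinates $z_1,z_2$. A holomorphic map $F$ into $\C^{4+r}$ is \emph{null} if $F_i\cdot F_j=0$ for all $i,j$. The next lemma is the Weierstrass representation of \cite{DG,APS}.

\begin{lemma}\label{weier}
If $J$ is adapted and parallel, then the position vector of $M$ is locally $f=F+\ol F$, where $F$ is a holomorphic null immersion, unique up to an imaginary constant. Conversely, if $F$ is a holomorphic null immersion of a domain in $\C^2$, then $f=F+\ol F$ is an immersion of type A, for which the complex structure of $\C^2$ is adapted. It has $\delta=6$ precisely where
\begin{equation}\label{ten}
F_1,F_2,F_{11},F_{12},F_{22}\ \text{and their conjugates are independent.}
\end{equation}
\end{lemma}

\begin{proof}
The covariant derivative of the 1-form $\frac12(df-\ri\,df\circ J)$ is $\frac12(\II(u,v)-\ri\II(u,Jv))$, which is symmetric. So this form is locally $dF$, and we may choose the constant so that $f=F+\ol F$. The differential $dF$ is injective and complex-linear, so two components of $F$ serve as holomorphic coordinates. The vectors $F_i=f_i$ lie in $T^{1,0}$, so $F$ is null. Uniqueness holds because a holomorphic map with imaginary values is constant.

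Conversely, if $F$ is a null immersion then $df\cdot df=2\,dF\cdot d\ol F$ is a positive definite Hermitian metric, and $\partial^2f/\partial z_i\partial\bar z_j=0$ gives \eqref{adapted}. The $F_i,\ol{F_i}$ span the complexified tangent space, and $\II(\partial/\partial z_i,\partial/\partial z_j)$ is the normal part of $F_{ij}$. This gives \eqref{ten}.
\end{proof}

\section{Maximal Type A}\label{maximal}

\subsection{Solving the Null Equations}
Let $r\ge6$. Identify $\R^{4+r}$ with $\C^5\times\R^{r-6}$ using the complex coordinates $x^a+\ri x^{a+5}$, $1\le a\le5$. We replace a holomorphic map $F$ by the equivalent triple $(X,Y,Z)$, where
\[
X^a=F^a+\ri F^{a+5},\qquad Y^a=F^a-\ri F^{a+5},\qquad Z=(F^{11},\dots,F^{4+r}).
\]
(When $r=6$, $Z$ is absent.) Then
\begin{gather}
f=(X+\ol Y,\ Z+\ol Z),\label{formula}\\
F_i\cdot F_j=\tfrac12(X_i\cdot Y_j+X_j\cdot Y_i)+Z_i\cdot Z_j.\label{split}
\end{gather}
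We say that $X$ is \emph{free} if $X_1,X_2,X_{11},X_{12},X_{22}$ form a basis of $\C^5$. This does not depend on the choice of holomorphic coordinates.

\begin{prop}\label{nash}
Let $X$ and $Z$ be holomorphic, with $X$ free. For any holomorphic functions $\alpha^1,\alpha^2$, the five linear equations
\begin{equation}\label{linear}
X_i\cdot Y=\alpha^i,\qquad X_{ij}\cdot Y=\tfrac12(\alpha^i_j+\alpha^j_i)+Z_i\cdot Z_j
\end{equation}
have a unique solution $Y$, which is holomorphic and makes $F$ null. Every holomorphic $Y$ making $F$ null arises from exactly one pair $\alpha=(\alpha^1,\alpha^2)$.
\end{prop}

\begin{proof}
Freeness says that the matrix of \eqref{linear} is invertible. For any holomorphic $Y$, the first two equations force $\alpha^i=X_i\cdot Y$. Then $\alpha^i_j=X_{ij}\cdot Y+X_i\cdot Y_j$, and \eqref{split} becomes
\[
F_i\cdot F_j=\tfrac12(\alpha^i_j+\alpha^j_i)+Z_i\cdot Z_j-X_{ij}\cdot Y.
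\]
So $F$ is null if and only if the other three equations hold.
\end{proof}

Now let $(M,p,J)$ be a germ of maximal type A, together with a choice of the sign of $J$. By Proposition \ref{kahler} and Lemma \ref{weier}, it determines $X$ up to a constant. We say that the germ is in \emph{general position} if $X$ is free and $dX^1\wedge dX^2\ne0$ at $p$.

\begin{lemma}\label{position}
Every germ of maximal type A can be put in general position by permuting the coordinates of $\R^{4+r}$ and changing some of their signs.
\end{lemma}

\begin{proof}
For holomorphic functions $u^1,\dots,u^5$, let $D(u^1,\dots,u^5)$ be the $5\times5$ determinant of their first and second derivatives at $p$. By \eqref{ten}, after a permutation we have $D(F^1,\dots,F^5)\ne0$. Since $D$ is multilinear,
\[
\sum D(F^1\pm\ri F^6,\dots,F^5\pm\ri F^{10})=32\,D(F^1,\dots,F^5),
\]
where the sum is over all choices of the five signs. Some term is nonzero, so after changing the signs of some of $x^6,\dots,x^{10}$, the map $X$ is free. In particular it is an immersion, and a permutation of the five complex coordinates gives $dX^1\wedge dX^2\ne0$.
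\end{proof}

\subsection{Generality}
Adding an imaginary constant to $F$ changes $(X,Y,Z)$ by $(c,-\ol c,\ri c')$, where $c\in\C^5$ and $c'\in\R^{r-6}$ are arbitrary. So a germ in general position has a unique $F$ for which $X(p)=0$ and $Z(p)$ is real. Taking $X^1,X^2$ as coordinates, we then have
\[
X=(z_1,z_2,V).
\]
Accordingly, by \emph{data} we mean a germ at $0\in\C^2$ of a holomorphic map
\[
(V,\alpha,Z)\ \text{into}\ \C^3\times\C^2\times\C^{r-6}=\C^{r-1},\qquad V(0)=0,\quad \operatorname{Im}Z(0)=0.
\]
The map $X$ is free when $\Delta=\det(V_{11},V_{12},V_{22})(0)$ is nonzero, and then \eqref{linear} defines $Y$, and hence $F$. We call the data \emph{admissible} if $\Delta\ne0$ and \eqref{ten} holds at $0$.

\begin{theorem}\label{param}
Formulas \eqref{linear} and \eqref{formula} give a bijection from admissible data to germs $(M,p,J)$ of maximal type A in general position in $\R^{4+r}$. If the 4-jet of the data at $0$ lies outside the zero set of a certain nonzero real polynomial, then the data are admissible and $M$ is not a complex submanifold.
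\end{theorem}

\begin{proof}
Admissible data give a null immersion $F$ by Proposition \ref{nash}, and hence a germ of maximal type A by Lemma \ref{weier}. This germ is in general position, and $F$ is normalized as above. Conversely, a germ in general position determines its normalized $F$, and so determines $V$, $Z$ and $\alpha^i=X_i\cdot Y$. By Proposition \ref{nash} these data give back $Y$, and by Lemma \ref{weier} they are admissible. The two constructions are thus mutually inverse.

Suppose $M$ is a complex submanifold for a constant orthogonal complex structure $\widehat J$ on $\R^{4+r}$, or on an affine subspace containing $M$. Then $\II(u,\widehat Jv)=\widehat J\II(u,v)$ is symmetric in $u,v$, so $\widehat J$ restricts to $\pm J$ by Proposition \ref{kahler}. Thus $F_1=f_1$ takes values in a fixed eigenspace of $\widehat J$, and so does $F_{11}$. This eigenspace is isotropic, so $F_{11}\cdot F_{11}=0$.

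By Cramer's rule, $F_i(0)$ and $F_{ij}(0)$ are polynomials in the 4-jet of the data, divided by powers of $\Delta$. Let $G$ be the Hermitian Gram determinant of the ten vectors in \eqref{ten} at $0$. For $m$ large,
\[
|\Delta|^{2m}\;G\;|F_{11}(0)\cdot F_{11}(0)|^2
\]
is a real polynomial in the 4-jet which vanishes where $\Delta$ does. Wherever it is nonzero, the data are admissible and $M$ is not a complex submanifold.

It remains to find one such jet. Take
\[
V=(\tfrac12z_1^2,\ z_1z_2,\ \tfrac12z_2^2),\qquad \alpha=(z_1^3,0),\qquad Z=0.
\]
Then $\Delta=1$ and $Y=(-2z_1^3,0,3z_1^2,0,0)$, so $M$ lies in $\C^5$ and is given by
\[
f=\left(z_1-2\bar z_1^3,\ \ z_2,\ \ \tfrac12z_1^2+3\bar z_1^2,\ \ z_1z_2,\ \ \tfrac12z_2^2\right).
\]
The tangent space at the origin is $\C^2\times0$. The real and imaginary parts of the last three components are six independent quadratic forms, so $\delta=6$ there and $G\ne0$. Finally, $F_{11}\cdot F_{11}=X_{11}\cdot Y_{11}=6$.
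\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{kahler}. By Lemma \ref{position} and Theorem \ref{param}, the germs of maximal type A are covered by finitely many congruent families. Each family is parametrized bijectively by $r-1$ holomorphic functions of $z_1,z_2$, which are arbitrary apart from the normalization at $0$ and an open dense condition on their 4-jet. By restricting to $\R^2\subset\C^2$ and taking real and imaginary parts, we see that one holomorphic germ is the same as two arbitrary real-analytic germs in two real variables. This proves (ii), and (iii) is the last assertion of Theorem \ref{param}.
\end{proof}

This count agrees with the one used in Cartan--K\"ahler theory, where a last nonzero character $s_2$ means that the $k$-jets of solutions form a set of dimension $\frac12s_2k^2+O(k)$. Indeed, the $(k+2)$-jet of the data determines the $k$-jet of $M$. In turn this jet, with the sign of $J$ at $p$, determines the $(k-2)$-jets of $J$, of $dF$ and of the data. Both maps are semialgebraic, and the $k$-jets of admissible data have dimension $(r-1)k^2+O(k)$. So the same is true of the $k$-jets of solutions, which gives $s_2=2(r-1)$.

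\section{Non-Maximal Type A}\label{nonmax}

\subsection{Real K\"ahler Submanifolds}
The relations \eqref{codazzi} also settle the K\"ahler question when $\delta<6$. We begin with the converse direction, which is due to Dajczer and Rodr\'{\i}guez \cite{DR}.

\begin{lemma}\label{converse}
On a minimal $M^4\subset\R^{4+r}$, every parallel orthogonal complex structure is adapted.
\end{lemma}

\begin{proof}
The curvature $R$ preserves the isotropic space $T^{1,0}$, so in a unitary frame $R(\ol E_1,\ol E_2)E_1\cdot E_2=0$. By the Gauss equation and minimality,
\[
|\II(E_1,\ol E_2)|^2=\II(E_1,\ol E_1)\cdot\II(E_2,\ol E_2)=-|\II(E_1,\ol E_1)|^2,
\]
and \eqref{adapted} follows.
\end{proof}

The Gauss map is \emph{nondegenerate} at $p$ if the common kernel of the shape operators is zero. For type A this is automatic when $\delta\ge3$. For, the common kernel is $J$-invariant, and the complex symmetric matrices annihilating a given line in $\C^2$ form a space of real dimension two.

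\begin{prop}\label{general}
Let $M$ be of type A, and suppose that at some point $\delta\ge2$ and the Gauss map is nondegenerate. Then every point of $M$ has a neighborhood carrying a parallel adapted complex structure.
\end{prop}

\begin{proof}
Being minimal, $M$ is real-analytic, so a parallel tensor on an open subset continues along every path. By Lemma \ref{converse}, it is enough to find a parallel orthogonal complex structure on one nonempty open set. We start with the open set where the hypotheses hold, and shrink it freely.

We may assume that $\delta$ is constant. Orthogonal complex structures are the elements of a fixed length in the two summands of $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$. Anticommuting with $|\II|$ is a linear condition on each summand, and we may assume that its rank is constant. So there is a smooth adapted $J$. If $J$ is not parallel, we may assume that $\nabla J$ vanishes nowhere.

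At any given point, Takagi's normal form for complex symmetric matrices provides a unitary frame and a real normal vector $\nu$ with $(\nu\cdot h_{ij})=\operatorname{diag}(1,x)$, where $0\le x\le1$. The $\nu$-components of \eqref{codazzi} are
\begin{equation}\label{ab}
a_1=xb_1,\qquad b_2=xa_2,
\end{equation}
so $b_1$ and $a_2$ are not both zero. Put $P=x\ol h_{11}-h_{22}$ and $Q=\ol h_{12}+xh_{12}$. The first equation in \eqref{codazzi} and the conjugate of the second become
\[
b_1P+a_2Q=0,\qquad -\ol a_2P+\ol b_1Q=0.
\]
The determinant of this system is $|b_1|^2+|a_2|^2\ne0$, so
\begin{equation}\label{special}
h_{22}=x\ol h_{11},\qquad h_{12}=-x\ol h_{12}.
\end{equation}
Thus $\delta\le3$. Moreover, if $x<1$ then $h_{12}=0$ and $\delta=2$.

\medskip
\underline{1. $\delta=2$.} We can arrange that $h_{12}=0$ even if $x=1$. In that case, by \eqref{special}, the matrices $(\nu'\cdot h_{ij})$ for real normals $\nu'$ have the form $tI+\ri B$, with $t$ real and $B$ real, symmetric and traceless. Since $I$ occurs and $\delta=2$, the matrices $B$ are proportional, and a real rotation of $E_1,E_2$ diagonalizes them all.

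Now $h_{11}$ and $\ol h_{11}$ are independent, and $x\ne0$ by nondegeneracy. The complex structure $\Jt$ with unitary $(1,0)$-frame $E_1,\ol E_2$ is adapted, and in this frame
\[
\tilde h_{11}=h_{11},\qquad\tilde h_{12}=0,\qquad\tilde h_{22}=xh_{11}.
\]
So any basis $A,A'$ of $|\II_p|$ satisfies $A^{-1}A'=sI+t\Jt$ with $t\ne0$. Taking the skew part shows that $\Jt$, with a suitable local choice of sign, is smooth. We may therefore apply \eqref{codazzi} to $\Jt$, obtaining
\[
\tilde a_1\ol h_{11}=x\tilde b_1h_{11},\qquad x\tilde a_2\ol h_{11}=\tilde b_2h_{11}.
\]
All four coefficients vanish, so $\Jt$ is parallel.

\medskip
\underline{2. $\delta=3$.} Here $x=1$, so by \eqref{ab} the form $\psi$ is real at the given point. Then \eqref{nablaJ} says that $\nabla J=2\psi\otimes L$, where $L$ is the real endomorphism with
\[
LE_1=\ri\ol E_2,\qquad LE_2=-\ri\ol E_1.
\]
This is an orthogonal complex structure anticommuting with $J$. It is adapted, because \eqref{special} gives $\II(LE_i,LE_j)=-h_{ij}$. Hence the orthogonal complex structure $K=JL$ commutes with $|\II_p|$.

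The skew endomorphisms anticommuting with $J$ are spanned by $L$ and $K$, and among them only the multiples of $L$ anticommute with $|\II_p|$. So $L$ is unique up to sign, and locally smooth. The same reasoning with $L$ in place of $J$ shows that $\nabla L$ takes values in $\R J$. Therefore $\nabla K=(\nabla J)L+J\nabla L$ takes values in $\R I$, and being skew it vanishes. By Lemma \ref{converse}, $K$ then anticommutes with $|\II|$ as well. This forces $\II=0$, so the case does not occur.
\end{proof}

\subsection{An Example with Degenerate Gauss Map}
Let $\Sigma\subset S^4$ be the Veronese surface, which is minimal and has two-dimensional first normal spaces, and let
\[
M=\{(\rho q,t): q\in\Sigma,\ \rho>0,\ t\in\R\}\subset\R^6.
\]
The shape operators of $M$ are all the traceless symmetric operators on $T_q\Sigma$, extended by zero on the plane spanned by $\partial_\rho$ and $\partial_t$. So $M$ is of type A with $\delta=2$.

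Suppose an open subset of $M$ carried a parallel orthogonal complex structure $J$. By Lemma \ref{converse}, $J$ would preserve the common kernel of the shape operators, so that $J\partial_t=\pm\partial_\rho$. This is impossible, because $\partial_t$ is parallel while $\nabla_u\partial_\rho=u/\rho$ for $u\in T_q\Sigma$. Thus $M$ is nowhere K\"ahler, and \cite[Corollary 7]{II} should be read with the nondegeneracy hypothesis of Proposition \ref{general}.

\end{document}
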